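\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\va}{\mathbf a}
\newcommand{\vd}{\mathbf d}
\newcommand{\vA}{\mathbf A}
\newcommand{\one}{\mathbf 1}

\title{Interdiction with Bin Packing Constraints:\\
A PTAS for Any Number of Knapsacks, and No EPTAS for One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multiple knapsack interdiction, a leader deletes items subject to $s_A$ budget constraints. A follower then packs a most profitable set of surviving items into $m$ bins of given capacities. The leader wants this profit to be small. Chen, Wu and Zhang gave a polynomial time approximation scheme (PTAS) for one bin, ruled one out for two-dimensional item sizes, and asked whether one exists when the follower faces bin packing constraints. We show that it does. For every constant $s_A$ we give a deterministic PTAS in which the number of bins is part of the input, the capacities are arbitrary, and no budget or capacity is violated. On inputs of length $N$ it takes time $N^{\poly(1/\eps)}$. We also show that a running time of this form is unavoidable, already for the classical knapsack interdiction problem with unit costs. That problem has no efficient PTAS unless $\mathrm{FPT}=\mathrm{W}[1]$. Under the Exponential Time Hypothesis, the exponent of $N$ cannot be $O(\eps^{-(1-\gamma)})$ for any $\gamma>0$.
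\end{abstract}

\noindent\textbf{Keywords:} Bilevel Optimization, Interdiction, Multiple Knapsack, Bin Packing, Approximation Scheme

\section{Introduction}

An interdiction problem asks how much a limited intervention can hurt the best solution of an optimization problem. One player, the \emph{leader}, removes resources. The other, the \emph{follower}, optimizes over what is left. Such games model both the protection of infrastructure and the worst-case effect of failures. They are especially difficult when the follower's problem is NP-hard, because linear programming duality then no longer eliminates the inner maximization.

This paper concerns \emph{multiple knapsack interdiction} (MKI). Each item $j\in I=\{1,\dots,n\}$ has a profit $p_j>0$, a size $w_j>0$ and a cost vector $\vA_j\in\mathbb Q_{\ge0}^{s_A}$. The leader has a budget vector $\va\in\mathbb Q_{\ge0}^{s_A}$. The follower has $m$ bins with capacities $b_1\ge\dots\ge b_m>0$. With $x_j$ indicating that item $j$ is deleted and $y_{ij}$ that it is packed in bin $i$, the problem is
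\begin{align*}
\textbf{MKI}:\quad\min_{\mathbf x}\quad&\textstyle\sum_{i,j}p_jy_{ij}\\
\text{s.t.}\quad&\textstyle\sum_j\vA_jx_j\le\va,\qquad \mathbf x\in\{0,1\}^n,\\
&\text{where $\mathbf y\in\{0,1\}^{m\times n}$ maximizes $\textstyle\sum_{i,j}p_jy_{ij}$ subject to}\\
&\qquad\textstyle\sum_jw_jy_{ij}\le b_i\quad\forall i,\qquad x_j+\sum_iy_{ij}\le1\quad\forall j.
\end{align*}
As usual, an algorithm outputs only $\mathbf x$, and is judged against the follower's best reply. In scheduling terms, the follower runs jobs on $m$ machines of different speeds and collects the profit of the jobs that meet a common deadline.

The case $m=s_A=1$ is DeNegre's \emph{knapsack interdiction} problem~\cite{DeNegre}. Caprara et al.~\cite{CCLW} proved it $\Sigma_2^p$-complete and strongly NP-hard, which excludes a fully polynomial scheme. The closest work to ours is by Chen, Wu and Zhang~\cite{CWZ}. They gave a PTAS for $m=1$ and constant $s_A$. For one knapsack with a constant number $s_B$ of dimensions they gave an $(s_B+\eps)$-approximation, and they showed that a ratio below $4/3$ is NP-hard when $s_B=2$. They closed by asking whether a PTAS is possible when the follower's constraints come from a standard problem, and named bin packing as the example. MKI is their model with the follower's constraints replaced by bin packing constraints. Their bicriteria algorithm applies to it, but exceeds the leader's budget. We know of no earlier approximation guarantee for MKI with many bins that respects the budget.

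\paragraph{Our Contributions}
Our main result (Theorem~\ref{thm:ptas}) is a PTAS for MKI for every constant $s_A$. The number of bins and their capacities are unrestricted, and the running time is $N^{\poly(1/\eps)}$ on inputs of length $N$. This answers the question of~\cite{CWZ} for bin packing constraints.

The follower's problem alone has an efficient PTAS (EPTAS), that is, one with running time $g(\eps)N^{O(1)}$~\cite{Jansen}. Our second result (Theorem~\ref{thm:hard}) shows that the leader's problem has none unless $\mathrm{FPT}=\mathrm W[1]$, even for one bin, one budget and unit costs. Under the Exponential Time Hypothesis (ETH), the exponent of $N$ must grow almost linearly in $1/\eps$. So the exponent in Theorem~\ref{thm:ptas}, and in the scheme of~\cite{CWZ}, is optimal up to the degree of the polynomial.

The difficulty caused by many bins is the following. With one bin, the follower's behavior on low-profit items is governed by one profit-to-size ratio, which can be guessed. With many bins it is governed by a price for every size, namely the dual solution of a configuration LP. Even after rounding, this price function can have logarithmically many steps, and each step can sit at any of $n$ sizes. Enumerating the positions takes quasi-polynomial time. Rounding them is unsafe, since moving a step past a single item may break the leader's budget.

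The main new step is a decomposition of this dual (Lemma~\ref{lem:structure}). We attach one Lagrange multiplier to each of $O(\eps^{-1}\log m)$ blocks of bins. These multipliers can be enumerated in polynomial time. Once they are fixed, the dual value is approximately a sum of independent terms, one for each range of profits, and each term involves only $\poly(1/\eps)$ steps. The leader can then choose the steps and the surviving items together, by a multiple-choice LP.

\paragraph{Related work}
Weninger~\cite{Weninger} recently gave a fast $(2+\eps)$-approximation for knapsack interdiction by Lagrangian relaxation, and bounded the running time of the PTAS of~\cite{CWZ} by $n^{\tilde O(\eps^{-4})}$. Dinitz and Gupta~\cite{DG} used duality to interdict packing linear programs. Approximation algorithms are also known for several followers whose problem is polynomially solvable, such as matching~\cite{Zenklusen,DG}.

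Our algorithm borrows several tools. Reducing the follower's options to a few dominant ones is from~\cite{CWZ}. The first PTAS for multiple knapsack is by Chekuri and Khanna~\cite{CK}, and we use both that PTAS and its method of enumerating integer vectors of logarithmic length. Grouping bins into blocks follows Jansen~\cite{Jansen} and Fairstein et al.~\cite{FKNRS}. We also use linear grouping~\cite{FL}, the slots of Shmoys and Tardos~\cite{ST}, the shifting technique~\cite{HM}, and enumeration followed by vertex rounding~\cite{FC}. The lower bound combines a standard encoding of binary constraints by sums (see, e.g.,~\cite{ALW}) with Behrend's use of the squared norm~\cite{Behrend}. A single-level analogue is the absence of an EPTAS for two-dimensional knapsack~\cite{KS}.

\smallskip
\noindent\textbf{Some notations.}
For $S\subseteq I$ we write $p(S)$, $w(S)$ and $\vA(S)$ for the total profit, size and cost. We describe the leader's solution by its set $S$ of \emph{survivors}. It is \emph{feasible} if $\vA(S)\ge\vd$, where $\vd=\vA(I)-\va$. A set is \emph{packable} if it can be distributed over the bins within their capacities. Let $f(S)$ be the largest profit of a packable subset of $S$, and let $\OPT$ be the minimum of $f(S)$ over feasible $S$. We put $z^+=\max\{z,0\}$.

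\section{Hardness results}

\begin{theorem}\label{thm:hard}
Consider MKI with $m=s_A=1$, unit costs, and all numbers written in unary. Let $g$ be any computable function.
\begin{enumerate}
\item[(i)] Unless $\mathrm{FPT}=\mathrm W[1]$, no approximation scheme runs in time $g(\eps)N^{O(1)}$.
\item[(ii)] Unless ETH fails, no approximation scheme runs in time $g(\eps)N^{O(\eps^{-(1-\gamma)})}$, for any constant $\gamma\in(0,1)$.
\end{enumerate}
\end{theorem}

We reduce from the following problem, in which $D\ge2$ is fixed.

\smallskip
Problem: $D$-dimensional Grid CSP.

Instance: Integers $t,\Delta\ge2$, and a nonempty relation $C_e\subseteq\{0,\dots,\Delta-1\}^2$ for every edge $e$ of the grid graph on $\{0,\dots,t-1\}^D$. The domain and the relations are listed explicitly.

Question: Can the vertices be given values so that the two values on each edge $e$ lie in $C_e$?

\begin{fact}\label{fact:grid}
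For $D=2$, Grid CSP is $\mathrm W[1]$-hard with parameter $t$, since it contains Grid Tiling~\cite[Chapter 14]{Cygan}. For every fixed $D\ge2$, it has no algorithm with running time $g(t)N^{o(t^{D-1})}$ unless ETH fails~\cite{MS}.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $U$ and $V$ be the vertices with even and odd coordinate sum, and let $E$ be the edge set. We write edges as $e=uv$ with $u\in U$ and $v\in V$, and order the pairs in $C_e$ accordingly.

\smallskip\noindent\textbf{Equations.}
Call the elements of $U\cup V\cup E$ \emph{types}. Their sets of \emph{offsets} are
\[
X_u=\{0,1,\dots,\Delta-1\},\quad X_v=\{0,\Delta,\dots,(\Delta-1)\Delta\},\quad X_e=\{-(\alpha+\Delta\beta):(\alpha,\beta)\in C_e\}.
\]
By uniqueness of base-$\Delta$ expansions, the CSP is satisfiable exactly when there are offsets $x_c\in X_c$, one for each type $c$, with
\begin{equation}\label{eq:sum}
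x_u+x_v+x_e=0\qquad\text{for all }e=uv\in E.
\end{equation}
Let $\mu_c\ge1$ be the number of these equations that contain $x_c$. The left sides add up to $\sum_c\mu_cx_c$.

\smallskip\noindent\textbf{Labels.}
Give vertex $z$ the label
\[
\nu(z)=\sum_{i=1}^Dz_i(2t)^{i-1}+(2t)^D\|z\|_2^2 .
\]
Labels lie between $0$ and $R=(D+1)(2t)^Dt^2$. The sum $\nu(z)+\nu(z')$ determines $z+z'$ and $\|z\|_2^2+\|z'\|_2^2$, hence also $\|z-z'\|_2$. A grid edge is determined by the sum of its endpoints. Therefore, for $uv\in E$, $u'\in U$ and $v'\in V$,
\begin{equation}\label{eq:label}
\nu(u')+\nu(v')=\nu(u)+\nu(v)\quad\Longrightarrow\quad(u',v')=(u,v).
\end{equation}

\smallskip\noindent\textbf{Items.}
Put $H=10R$, $P=31H$ and $Z=4\Delta^2$. Items of the three kinds of types have profits
\[
p_u=9H+\nu(u),\qquad p_v=10H+\nu(v),\qquad p_e=12H-\nu(u)-\nu(v)\quad(e=uv).
\]
An item of type $c$ and offset $x\in X_c$ has size $p_cZ+x$. The capacity is $PZ-1$. Every item costs $1$, and the budget is $a=-\sum_c\mu_c\min X_c\ge0$. For consecutive elements $x<x'$ of $X_c$ we create $\mu_c(x'-x)$ items of type $c$ and offset $x$. We also create $a+1$ items of type $c$ and offset $\max X_c$. The number of items and all the numbers are polynomial in the length of the CSP.

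For a feasible $S$, every type has a survivor. Let $x_c(S)$ be the smallest surviving offset of type $c$.

\begin{claim}\label{claim:value}
If $x_u(S)+x_v(S)+x_e(S)<0$ for some edge $e=uv$, then $f(S)=P$. Otherwise $f(S)\le P-1$.
\end{claim}

Every profit is at least $9H$ and every offset has absolute value below $\Delta^2$. So a packable set has at most three items, and its profit is at most $P$. Suppose its profit equals $P$. Each profit is within $2R$ of $9H$, $10H$ or $12H$, and $6R<H$. So the coefficients $9,10,12$ of its items add up to $31$, which forces one item of each kind. By~\eqref{eq:label}, their types are $u$, $v$ and $e$ for an edge $e=uv$. Such a triple has profit $P$, and it fits exactly when its offsets have a negative sum. This proves the claim.

Suppose that~\eqref{eq:sum} has a solution. Delete the items of each type $c$ with offset below $x_c$. This costs $\sum_c\mu_c(x_c-\min X_c)=a$, and Claim~\ref{claim:value} gives $\OPT\le P-1$.

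Conversely, let $S$ be feasible with $f(S)\le P-1$. The leader has deleted at least $\mu_c(x_c(S)-\min X_c)$ items of type $c$, so $\sum_c\mu_cx_c(S)\le0$. By Claim~\ref{claim:value}, all the left sides in~\eqref{eq:sum} are nonnegative at $x_c=x_c(S)$. Their sum is nonpositive, so they all vanish, and the CSP is satisfiable.

Take $\eps=1/P$, so that $(1+\eps)(P-1)<P$. A $(1+\eps)$-approximate solution then decides the CSP, and Claim~\ref{claim:value} lets us read off the answer. Since $1/\eps=O(t^{D+2})$, part (i) follows from Fact~\ref{fact:grid} with $D=2$. For part (ii), choose $D$ with $(1-\gamma)(D+2)<D-1$.
\end{proof}

\section{A PTAS for MKI where $m$ is arbitrary and $s_A$ is a fixed constant}

\begin{theorem}\label{thm:ptas}
For every $\eps>0$ there is a deterministic $(1+\eps)$-approximation algorithm for MKI with running time $N^{s_A\cdot\poly(1/\eps)}$.
\end{theorem}

We assume that $\eps$ is below a small absolute constant and that $1/\eps$ is a multiple of $3$. The constants hidden in $O(\cdot)$ are absolute. Items that fit in no bin are removed from the instance. The theorem reduces to the following lemma.

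\begin{lemma}\label{lem:main}
Suppose that all profits are integer powers of $1+\eps$. In time $N^{s_A\cdot\poly(1/\eps)}$ one can compute a collection of feasible sets such that, if $\OPT\le1$, one of them has $f(S)\le1+O(\eps)$.
\end{lemma}

Indeed, if $\emptyset$ is feasible we return it. Otherwise $\min_jp_j\le\OPT\le p(I)$, so among polynomially many powers $T$ of $1+\eps$ one satisfies $\OPT\le T\le(1+\eps)\OPT$. For each $T$, divide the profits by $T$, round them down to powers of $1+\eps$, and apply Lemma~\ref{lem:main}. Some resulting set has value at most $(1+O(\eps))\OPT$ under the original profits. We estimate the value of every set within a factor $1+\eps$ by the PTAS of~\cite{CK}, which takes time $N^{\poly(1/\eps)}$, and return the best. Rescaling $\eps$ gives Theorem~\ref{thm:ptas}.

\subsection{Preprocessing}

Fix a feasible set $S^*$ with $f(S^*)\le1$. To \emph{guess} a quantity means to try all its possible values. We analyze the run in which all guesses are correct. No item of $S^*$ has profit above $1$, so we remove such items from $I$ and leave $\vd$ unchanged. For the analysis, put $b_i=0$ for $i>m$.

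\smallskip\noindent\textbf{Cutting the bins.}
A \emph{cut} is an integer $h\in\{0,\dots,1/\eps-1\}$. Put $M_h=2^h\eps^{-3}$. The cut divides the bins into three parts:
\begin{itemize}
\item the \emph{head}, consisting of bins $1,\dots,M_h$;
\item the \emph{buffer}, consisting of bins $M_h+1,\dots,2M_h$;
\item the \emph{tail}, consisting of the remaining bins.
\end{itemize}
The buffers of different cuts are disjoint.

\smallskip\noindent\textbf{Blocks.}
For each cut, divide the tail into \emph{blocks} $\beta=1,2,\dots$ as follows. Start with $i=2M_h$. While $i<m$, let the next block consist of the $k_\beta=\lfloor\eps i\rfloor$ bins after bin $i$, put $c_\beta=b_{i+1}$, and increase $i$ by $k_\beta$. Each bin of block $\beta$ has capacity at most $c_\beta$, and $k_\beta\ge\eps^{-2}$. Fix an integer $B\ge1$ with $B=O(\eps^{-1}\log 2m)$ that bounds the number of blocks of every cut. The dependence of $k_\beta$ and $c_\beta$ on $h$ is left implicit.

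\smallskip\noindent\textbf{Item classification.}
Item $j$ is \emph{$h$-rigid} if $w_j>b_{2M_h}$ and $p_j>\eps/M_h$. Otherwise it is \emph{$h$-fluid}. A rigid item fits in no tail bin. A fluid item either fits in every buffer bin or has negligible profit.

\subsection{Handling Rigid Items}

\subsubsection{Constraining the leader's choice on rigid items}\label{sec:prefix}

Fix a cut $h$. A \emph{class} is the set of all $h$-rigid items with a given profit, ordered by nondecreasing size with ties broken by index. There are $O(\eps^{-2})$ classes. Put $K_h=3M_h/\eps$ and
\[
Q_h=\{0\}\cup\bigl\{\lfloor(1+\eps)^i\rfloor:\ i\in\mathbb Z_{\ge0},\ (1+\eps)^i\le(1+\eps)K_h\bigr\}.
\]
Then $|Q_h|=O(\eps^{-2})$. For every integer $s\in[0,K_h]$, some $q\in Q_h$ satisfies $s\le q\le(1+\eps)s$.

For each cut, each class and each $q\in Q_h$, guess the longest prefix $\Pi_q$ of the class that contains at most $q$ items of $S^*$. These are $O(\eps^{-5})$ prefixes in all. Our solution $S$ will satisfy
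\begin{equation}\label{eq:prefix}
|S\cap\Pi_q|\le(1+\eps)q\qquad\text{for every guessed prefix }\Pi_q.
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $S$ satisfy~\eqref{eq:prefix}. Let $X\subseteq S$ be a set of $h$-rigid items that can be packed in the head, with $p(X)\le3$. Then some set $X^*\subseteq S^*$ of $h$-rigid items can be packed in the head and has $w(X^*)\le w(X)$ and $p(X^*)\ge p(X)/(1+\eps)^2$.
\end{lemma}

\begin{proof}
Put $\theta=(1+\eps)^2$. Let $j_1,\dots,j_u$ be the items of $X$ in one class, in order. Since $p(X)\le3$, we have $u\le K_h$.

Let $s_i$ be the number of items of $S^*$ in the prefix that ends at $j_i$. We claim that $s_i\ge i/\theta$. This is clear if $s_i>K_h$. Otherwise choose $q\in Q_h$ with $s_i\le q\le(1+\eps)s_i$. The prefix lies in $\Pi_q$, so~\eqref{eq:prefix} gives $i\le(1+\eps)q\le\theta s_i$.

Put $u'=\lceil u/\theta\rceil$. For $1\le r\le u'$ we have
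\[
s_{u-u'+r}\ge u/\theta-(u'-r)>r-1 .
\]
So the class has an $r$-th item of $S^*$, and this item is no larger than $j_{u-u'+r}$. Put it in the place of $j_{u-u'+r}$ in the packing, and discard $j_1,\dots,j_{u-u'}$. Doing this in every class gives $X^*$.
\end{proof}

\subsubsection{The follower's dominant choices on rigid items}

A \emph{scenario} is a pair $\ell=(h,t)$, where $h$ is a cut and $t\ge0$ is an integer, such that some set of $h$-rigid items of $S^*$ with profit at least $t\eps$ can be packed in the head. Let $X_\ell$ be such a set of least total size. The volume it leaves in the head is
\[
W_\ell=\sum_{i\le M_h}b_i-w(X_\ell).
\]
Since $f(S^*)\le1$, we have $t\eps\le1$, so there are at most $2\eps^{-2}$ scenarios. The algorithm guesses which pairs are scenarios. The sets $X_\ell$ and the numbers $W_\ell$ occur only in the analysis.

\subsection{Handling Fluid Items}

\subsubsection{A relaxation of the follower's problem}

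Fix a scenario $\ell=(h,t)$, and let $F$ be the set of $h$-fluid items of $S^*$. A \emph{pattern} for block $\beta$ is a vector $\pi\in\mathbb Z_{\ge0}^F$ with $\sum_j\pi_jw_j\le c_\beta$. Note that a pattern may repeat an item. Regard the free volume of the head as block $0$, and consider the following program in nonnegative variables:
\begin{align*}
\LP(\ell)=\max\quad&\textstyle\sum_{j\in F}p_j\sum_{\beta\ge0}y_{j\beta}\\
\text{s.t.}\quad&\textstyle\sum_{\beta\ge0}y_{j\beta}\le1&&\forall j\in F,\\
&\textstyle\sum_{j\in F}w_jy_{j0}\le W_\ell,\\
&\textstyle y_{j\beta}=\sum_\pi\pi_jz_{\beta\pi},\qquad\sum_\pi z_{\beta\pi}\le k_\beta&&\forall j\in F,\ \beta\ge1.
\end{align*}
The algorithm never solves this program. To bound its value we use the additive integrality gap of bin packing.

\begin{fact}[Hoberg and Rothvoss~\cite{HR}, improving~\cite{KK}]\label{fact:bp}
There is an absolute constant $\kappa$ with the following property. Suppose that the patterns for capacity $c$ have nonnegative weights of total at most $k$, where $k\ge2$, that cover each item of a set $T$ at least once. Then $T$ can be packed in at most $k+\kappa\log k$ bins of capacity $c$.
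\end{fact}

\begin{lemma}\label{lem:lp}
Every scenario $\ell=(h,t)$ satisfies $t\eps+\LP(\ell)\le1+O(\eps)$.
\end{lemma}

\begin{proof}
Put $M=M_h$. We turn $X_\ell$ and an optimal solution $(y,z)$ into a packable subset of $S^*$.

\smallskip\noindent\textbf{Assigning items to blocks.}
For each $\beta\ge0$, list the items with $y_{j\beta}>0$ by nonincreasing size. Cut their masses $y_{j\beta}$ into consecutive \emph{slots} of mass one, splitting items where needed. Only the last slot may have smaller mass. This defines a fractional matching between items and slots. The bipartite matching polytope is integral, so some matching has profit at least $\LP(\ell)$.

Let $T_\beta$ be the set of items matched to slots of block $\beta$. Obtain $T'_\beta$ by removing the item matched to the first slot, if any. The item matched to slot $s+1$ is no larger than any item in slot $s$, and slot $s$ has mass one.

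\smallskip\noindent\textbf{The head and the buffer.}
The last observation gives $w(T'_0)\le\sum_jw_jy_{j0}\le W_\ell$. Pack $X_\ell$ in the head. Lay the free spaces of the $M$ head bins end to end, and lay the items of $T'_0$ consecutively along them. At most $M-1$ items cross a boundary between bins, and the others are packed where they lie. So at most $M$ items of $T_0$ are left over.

All of these are fluid. Those of size at most $b_{2M}$ get one buffer bin each. The others have profit at most $\eps/M$ each, and we discard them at a total loss of at most $\eps$.

\smallskip\noindent\textbf{The tail blocks.}
Let $\beta\ge1$. In every pattern with $z_{\beta\pi}>0$, label each occurrence of an item $j$ with a random slot $s$. The probability of $s$ is the mass of $j$ in $s$ divided by $y_{j\beta}$. Replace the occurrence by the item matched to slot $s+1$, or delete it if there is no such item. Sizes do not increase, and each item of $T'_\beta$ is covered exactly once in expectation. So Fact~\ref{fact:bp} applies to $T'_\beta$ with $k=k_\beta$.

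The item of the first slot occurs in a pattern, so it fits in one more bin. Hence $T_\beta$ splits into at most $k_\beta+\kappa\log k_\beta+1\le(1+\eps)k_\beta$ \emph{parcels} of size at most $c_\beta$. Here we used $k_\beta\ge\eps^{-2}$.

\smallskip\noindent\textbf{Making room for the parcels.}
List the contents of bins $1,\dots,2M$ as $2M$ parcels, followed by the parcels of the tail blocks in order. Divide the list into runs of $1/(3\eps)$ consecutive parcels, padding the last run with empty parcels. Discard the least profitable parcel of each run. This loses at most a $3\eps$ fraction of the profit. Put the remaining parcels, in order, into bins $1,2,\dots$.

A parcel in position $s$ of the list goes to a bin of index at most
\[
s-\lfloor3\eps(s-1)\rfloor\le\min\{s,\ (1-3\eps)s+1\}.
\]
If $s\le2M$, it therefore fits. If the parcel belongs to a block that starts after bin $i$, then $s\le(1+\eps)(i+k_\beta)\le(1+3\eps)i$. So it goes to a bin of index at most $i+1$, whose capacity is at least $c_\beta$. We conclude that
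\[
1\ge f(S^*)\ge(1-3\eps)\bigl(p(X_\ell)+\LP(\ell)-\eps\bigr).
\]
The lemma follows because $p(X_\ell)\ge t\eps$.
\end{proof}

\subsubsection{Decomposing the dual}

A \emph{ticket} is a pair $(w,v)$ of positive numbers, called its size and its price. A \emph{list} is a finite set $\Phi$ of tickets. Let $\phi_\Phi(w)$ be the largest price of a ticket in $\Phi$ of size at most $w$, or $0$ if there is none. For $c,\lambda\ge0$ define
\[
G_\Phi(c,\lambda)=\max\Bigl\{\sum_{(w,v)\in\Phi}n_{w,v}(v-\lambda w):\ \sum_{(w,v)\in\Phi}n_{w,v}w\le c,\ \ n_{w,v}\in\mathbb Z_{\ge0}\Bigr\}.
\]
This quantity is nonnegative, nonincreasing in $\lambda$, and nondecreasing in $\Phi$.

Suppose that a scenario $\ell=(h,t)$ has been given nonnegative \emph{multipliers}: $\lambda_0$ for the head and $\lambda_\beta$ for each tail block. Each scenario has its own multipliers. A list is \emph{admissible} for $\ell$ if all its tickets satisfy $v\le\lambda_0w$. Define
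\begin{align*}
\Gamma_\ell&=\lambda_0W_\ell+\sum_{\beta\ge1}k_\beta c_\beta\lambda_\beta,\\
\load_\ell(\Phi,S)&=\sum_{\beta\ge1}k_\beta G_\Phi(c_\beta,\lambda_\beta)+\sum_{j\in S:\ j\text{ is $h$-fluid}}\bigl(p_j-\phi_\Phi(w_j)\bigr)^+.
\end{align*}
The next lemma bounds the follower's profit even when different items use unrelated lists.

\begin{lemma}\label{lem:weak}
Let $(\Phi_o,S_o)$, for $o\in O$, be pairs in which the lists are admissible for $\ell=(h,t)$ and the item sets are disjoint. Let $Y\subseteq\bigcup_oS_o$ be a set of $h$-fluid items, made up of a part of total size at most $W_\ell$ and a part that can be packed in the tail. Then
\[
p(Y)\le\Gamma_\ell+\sum_{o\in O}\load_\ell(\Phi_o,S_o).
\]
\end{lemma}

\begin{proof}
For $j\in Y\cap S_o$, let $(w'_j,v'_j)$ be a ticket attaining $\phi_{\Phi_o}(w_j)$, or $(0,0)$ if there is none. Then $w'_j\le w_j$ and $p_j\le(p_j-v'_j)^++v'_j$. The terms $(p_j-v'_j)^+$ occur in the loads, so it remains to bound $\sum_{j\in Y}v'_j$.

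By admissibility, the first part of $Y$ contributes at most $\lambda_0W_\ell$. The content $J$ of a bin in block $\beta$ contributes
\[
\lambda_\beta\sum_{j\in J}w'_j+\sum_{o}\sum_{j\in J\cap S_o}(v'_j-\lambda_\beta w'_j)\le\lambda_\beta c_\beta+\sum_oG_{\Phi_o}(c_\beta,\lambda_\beta).
\]
Summing over the tail bins proves the lemma.
\end{proof}

We now show that this bound is nearly tight for $S^*$, with one small list for each range of profits. Put $R=\eps^{-3}$. A \emph{shift} $\sigma\in\{0,\dots,R-1\}$ divides the items into the \emph{segments}
\[
I_g=\{j\in I:\ \eps^{\sigma+(g+1)R}<p_j\le\eps^{\sigma+gR}\},\qquad g\in\mathbb Z.
\]
Empty segments are ignored. A \emph{ticket of item $j$} is a pair $(w_j,v)$ in which $v\in[\eps p_j,p_j]$ is an integer power of $1+\eps$. A \emph{short list} for $I_g$ consists of tickets of items in $I_g$, no two with the same price. It has $O(R\eps^{-1}\log(1/\eps))=O(\eps^{-5})$ tickets. So each segment has $(n+1)^{O(\eps^{-5})}$ short lists.

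\begin{lemma}\label{lem:structure}
There is a shift $\sigma$ such that every scenario $\ell=(h,t)$ has multipliers, and admissible short lists $\Phi_g^\ell$ for the segments $I_g$, with the following properties.
\begin{enumerate}
\item[(a)] $\lambda_0$ is $0$, or equals $v/w$ for a ticket $(w,v)$ of some item.
\item[(b)] For every $\beta\ge1$, the number $k_\beta c_\beta\lambda_\beta$ is an integer multiple of $\eps/B$.
\item[(c)] $t\eps+\Gamma_\ell+\sum_g\load_\ell(\Phi_g^\ell,S^*\cap I_g)\le1+O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat each scenario separately, except for the choice of $\sigma$. As before, $F$ is the set of $h$-fluid items of $S^*$.

\smallskip\noindent\textbf{Prices.}
By LP duality there are nonnegative numbers $u_j$, $\lambda_0$ and $V_\beta$ with
\[
\sum_{j\in F}u_j+\lambda_0W_\ell+\sum_{\beta\ge1}k_\beta V_\beta=\LP(\ell),
\]
such that $p_j-u_j\le\lambda_0w_j$ for all $j\in F$, and $\sum_j\pi_j(p_j-u_j)\le V_\beta$ for every pattern $\pi$ of block $\beta$. Put $v_j=(p_j-u_j)^+$. Then $p_j-v_j\le u_j$ and $v_j\le\lambda_0w_j$. Patterns are closed under deleting items, so also $\sum_j\pi_jv_j\le V_\beta$.

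If $v_j<\eps p_j$, replace $v_j$ by $0$. This multiplies $p_j-v_j$ by at most $1/(1-\eps)$. Otherwise round $v_j$ up to a power of $1+\eps$. The result is at most $p_j$, since $p_j$ is such a power.

Let $\Phi$ be the list of all pairs $(w_j,v_j)$ with $v_j>0$. Each is a ticket of its item. Redefine $\lambda_0$ as the largest ratio $v/w$ in $\Phi$, or $0$ if $\Phi$ is empty, and redefine $V_\beta=G_\Phi(c_\beta,0)$. These numbers grow by a factor of at most $1+\eps$. So (a) holds, and Lemma~\ref{lem:lp} gives
\begin{equation}\label{eq:dual}
t\eps+\sum_{j\in F}(p_j-v_j)+\lambda_0W_\ell+\sum_{\beta\ge1}k_\beta V_\beta\le1+O(\eps)\le2.
\end{equation}

Given a shift, form $\Phi_g^\ell\subseteq\Phi$ from the tickets $(w_j,v_j)$ with $j\in F\cap I_g$, keeping one of smallest size for each price. This list is short and admissible. Moreover,
\begin{equation}\label{eq:excess}
\bigl(p_j-\phi_{\Phi_g^\ell}(w_j)\bigr)^+\le p_j-v_j\qquad\text{for all }j\in F\cap I_g.
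\end{equation}

\smallskip\noindent\textbf{Multipliers.}
Fix a block $\beta\ge1$, and put $\mu=\phi_\Phi(c_\beta)\le V_\beta$. Call a ticket of $\Phi$ \emph{cheap} if its size is at most $c_\beta$ and its price is at most $\eps\mu$. Let $\lambda_\beta$ be the largest ratio $v/w$ of a cheap ticket, or $0$ if there is none. We claim that
\begin{equation}\label{eq:sand}
\lambda_\beta c_\beta+G_\Phi(c_\beta,\lambda_\beta)\le(1+\eps)V_\beta.
\end{equation}
This is clear if $\lambda_\beta=0$. Otherwise take a multiset of tickets attaining $G_\Phi(c_\beta,\lambda_\beta)$, and let $W\le c_\beta$ be its total size. Its total price is $G_\Phi(c_\beta,\lambda_\beta)+\lambda_\beta W$. Add as many copies as fit of a cheap ticket with ratio $\lambda_\beta$. They add a price of at least $\lambda_\beta(c_\beta-W)-\eps\mu$. The resulting total is at most $V_\beta$, which proves~\eqref{eq:sand}.

\smallskip\noindent\textbf{Most blocks see only one segment.}
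A ticket can contribute positively to $G_{\Phi_g^\ell}(c_\beta,\lambda_\beta)$ only if its size is at most $c_\beta$ and it is not cheap. Its price then lies in $(\eps\mu,\mu]$, so the profit of its item lies in $(\eps\mu,\mu/\eps]$.

Call block $\beta$ \emph{bad} if the open interval $(\eps\mu,\mu/\eps)$ contains a segment boundary $\eps^{\sigma+gR}$. This interval contains at most two integer powers of $\eps$, and they are consecutive. So the block is bad for at most two shifts. The term $G_{\Phi_g^\ell}(c_\beta,\lambda_\beta)$ is nonzero for at most two segments if the block is bad, and for at most one otherwise. Each term is at most $G_\Phi(c_\beta,\lambda_\beta)\le V_\beta$. With~\eqref{eq:sand} we obtain
\begin{equation}\label{eq:block}
\lambda_\beta c_\beta+\sum_gG_{\Phi_g^\ell}(c_\beta,\lambda_\beta)\le
\begin{cases}(2+\eps)V_\beta&\text{if $\beta$ is bad,}\\(1+\eps)V_\beta&\text{otherwise.}\end{cases}
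\end{equation}

The numbers $\mu$ and $V_\beta$ do not depend on $\sigma$. Choose $\sigma$ uniformly at random. By~\eqref{eq:dual}, the expected sum of $k_\beta V_\beta$ over the bad blocks of all scenarios is at most $2\eps^{-2}\cdot2\cdot(2/R)=8\eps$. Fix a shift for which the sum is at most $8\eps$. Then~\eqref{eq:dual}, \eqref{eq:excess} and~\eqref{eq:block} give (c) for every scenario.

Finally, increase each $\lambda_\beta$ with $\beta\ge1$ as little as needed for (b). This adds at most $\eps$ to $\Gamma_\ell$ and increases no load.
\end{proof}

\subsubsection{Choosing the lists and the survivors}

Once the multipliers are fixed, the segments interact only through the leader's budgets and a constant number of sums. The next lemma solves problems of this shape without violating the budgets.

\begin{lemma}\label{lem:round}
Let $I$ be partitioned into segments $I_g$, each with an explicitly given set $O_g$ of \emph{options}. Each option $o\in O_g$ comes with vectors $\mathbf e_o\in\mathbb Q_{\ge0}^L$ and $\mathbf r_{oj}\in\mathbb Q_{\ge0}^L$ for $j\in I_g$. Write $\rho(o,S)=\mathbf e_o+\sum_{j\in S}\mathbf r_{oj}$. Let $\mathbf T\in[0,2]^L$ be given, and suppose that some feasible $S^*$ and some options $o_g^*\in O_g$ satisfy
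\[
\sum_g\rho(o_g^*,S^*\cap I_g)\le\mathbf T.
\]
Then one can find a set $O$ of options, possibly with several from one segment, and disjoint sets $S_o$ for $o\in O$, each inside the segment of $o$, such that
\[
\bigcup_{o\in O}S_o\text{ is feasible}\qquad\text{and}\qquad\sum_{o\in O}\rho(o,S_o)\le\mathbf T+\eps\one.
\]
The running time is the size of this input raised to the power $O(L(L+s_A)/\eps)$.
\end{lemma}

\begin{proof}
Put $K=L+s_A$ and $\eta=\eps/(3K)$. Call segment $g$ \emph{heavy} if $\|\rho(o_g^*,S^*\cap I_g)\|_\infty>\eta$. Call an item $j\in S^*\cap I_g$ \emph{heavy} if $\|\mathbf r_{o_g^*j}\|_\infty>\eta$; its segment is then heavy too. There are at most $2L/\eta$ heavy segments and at most $2L/\eta$ heavy items. Guess them, together with the options $o_g^*$ of the heavy segments. Discard the other options of those segments.

Consider the following linear system, in variables $z_o$ and $x_{oj}$ with $0\le x_{oj}\le z_o$:
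\begin{align}
&\textstyle\sum_{o\in O_g}z_o=1\quad\text{for every segment }g,\label{eq:one}\\
&\textstyle\sum_{o,j}\vA_jx_{oj}\ge\vd,\qquad\sum_o\bigl(\mathbf e_oz_o+\sum_j\mathbf r_{oj}x_{oj}\bigr)\le\mathbf T,\label{eq:global}\\
&\textstyle\mathbf e_oz_o+\sum_j\mathbf r_{oj}x_{oj}\le\eta z_o\one\quad\text{for every option $o$ of a segment that is not heavy}.\label{eq:light}
\end{align}
In addition, fix $x_{oj}=1$ for each heavy item $j$ and the option $o$ of its segment. Fix $x_{oj}=0$ for all other pairs with $\|\mathbf r_{oj}\|_\infty>\eta$. The assumed solution shows that the system is feasible. Compute a solution, and drop the options with $z_o=0$.

\smallskip\noindent\textbf{Rounding the options.}
Freeze the ratios $\xi_{oj}=x_{oj}/z_o$. After substituting $x_{oj}=\xi_{oj}z_o$, the constraints~\eqref{eq:one} and~\eqref{eq:global} define a nonempty polytope in the variables $z\ge0$. It has one equation per segment and $K$ further constraints. Compute a vertex, and let $O$ be its support. Then $|O|$ exceeds the number of segments by at most $K$. So the segments with more than one option in $O$ have at most $2K$ such options in total. None of these segments is heavy, so by~\eqref{eq:light} each of these options has $\mathbf e_o+\sum_j\mathbf r_{oj}\xi_{oj}\le\eta\one$. All other options in $O$ have value $1$ at the vertex.

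Assign each item $j$ to an option $o(j)\in O$ of its segment that maximizes $\xi_{oj}$, and put $x_j=\xi_{o(j)j}$. A maximum is at least any average, so
\begin{equation}\label{eq:items}
\sum_j\vA_jx_j\ge\vd,\qquad\sum_{o\in O}\mathbf e_o+\sum_j\mathbf r_{o(j)j}x_j\le\mathbf T+2K\eta\one.
\end{equation}

\smallskip\noindent\textbf{Rounding the items.}
Every item with $0<x_j<1$ has $\|\mathbf r_{o(j)j}\|_\infty\le\eta$. Keep the integral $x_j$ fixed and let the others vary in $[0,1]$. Compute a vertex of the polytope given by~\eqref{eq:items}. It has at most $K$ fractional coordinates, which we round up. This preserves the first inequality and adds at most $K\eta\one$ to the left side of the second. The sets $S_o=\{j:\ o(j)=o,\ x_j=1\}$ are as required, since $3K\eta=\eps$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

\noindent\textbf{The algorithm.}
Guess the following data:
\begin{itemize}
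\item the prefixes of Section~\ref{sec:prefix} and the set of scenarios;
\item the shift and the multipliers of Lemma~\ref{lem:structure};
\item for each scenario $\ell$, the number $T_\ell\le2$ obtained by rounding $\sum_g\load_\ell(\Phi_g^\ell,S^*\cap I_g)$ up to a multiple of $\eps$.
\end{itemize}
Now apply Lemma~\ref{lem:round} to the segments. An option $o$ of segment $I_g$ specifies, for every scenario $\ell$, an admissible short list $\Phi_o^\ell$ for $I_g$. There are $L=O(\eps^{-5})$ coordinates, of two kinds.
\begin{itemize}
\item Scenario $\ell$ gives a coordinate in which $\rho(o,S)$ equals $\load_\ell(\Phi_o^\ell,S)$. Its target is $T_\ell$.
\item A prefix $\Pi_q$ gives a coordinate in which $\rho(o,S)$ equals $|S\cap\Pi_q|/\max\{q,1\}$. Its target is $\min\{q,1\}$.
\end{itemize}
Both have the form required by Lemma~\ref{lem:round}. If that procedure returns a feasible set $S=\bigcup_oS_o$, add $S$ to the collection.

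\smallskip\noindent\textbf{Running time.}
The prefixes have $(n+1)^{O(\eps^{-5})}$ possible values. By Lemma~\ref{lem:structure}(a), each $\lambda_0$ has $O(n\eps^{-2})$ possible values. By (b) and (c), the tail multipliers of a scenario are encoded by at most $B$ nonnegative integers with sum at most $2B/\eps$. There are at most $2^{B+2B/\eps}=(2m)^{O(\eps^{-2})}$ such vectors. The other guesses have $2^{\poly(1/\eps)}$ possible values.

Each segment has $(n+1)^{O(\eps^{-7})}$ options. For a short list $\Phi$, the number $G_\Phi(c,\lambda)$ is the value of an integer program with $O(\eps^{-5})$ variables. Lenstra's algorithm~\cite{Lenstra} computes it in time $2^{\poly(1/\eps)}N^{O(1)}$. The total time is therefore $N^{s_A\cdot\poly(1/\eps)}$.

\smallskip\noindent\textbf{Approximation guarantee.}
For the correct guesses, $S^*$ and the lists $\Phi_g^\ell$ satisfy the hypothesis of Lemma~\ref{lem:round}. So we obtain a feasible set $S$. The prefix coordinates show that $S$ satisfies~\eqref{eq:prefix}. For $q=0$ this uses the fact that an integer at most $\eps$ is at most $0$. The scenario coordinates and Lemma~\ref{lem:structure}(c) give
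\begin{equation}\label{eq:final}
t\eps+\Gamma_\ell+\sum_{o\in O}\load_\ell(\Phi_o^\ell,S_o)\le1+O(\eps)\qquad\text{for every scenario }\ell=(h,t).
\end{equation}

We show that every packable $Y\subseteq S$ with $p(Y)\le3$ has $p(Y)\le1+O(\eps)<2$. This suffices. Profits are at most $1$, so a packable set of profit above $3$ would contain one with profit in $(2,3]$.

Fix a packing of $Y$. The $1/\eps$ buffers are disjoint, so for some cut $h$ the buffer holds profit at most $3\eps$. Let $X$ be the set of $h$-rigid items packed in the head. Let $Y'$ be the set of the other items packed outside the buffer. They are all $h$-fluid, since no rigid item fits in the tail.

Take $X^*$ from Lemma~\ref{lem:rigid}, and put $t=\lfloor p(X^*)/\eps\rfloor$. Then $\ell=(h,t)$ is a scenario, and $w(X_\ell)\le w(X^*)\le w(X)$. So the items of $Y'$ in the head have total size at most $W_\ell$. Lemma~\ref{lem:weak} and~\eqref{eq:final} give $p(Y')\le1+O(\eps)-t\eps$. Also
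\[
p(X)\le(1+\eps)^2p(X^*)\le(1+\eps)^2(t+1)\eps\le t\eps+O(\eps),
\]
because $t\eps\le1$. Hence $p(Y)\le3\eps+p(X)+p(Y')\le1+O(\eps)$. This proves Lemma~\ref{lem:main}, and with it Theorem~\ref{thm:ptas}.\hfill$\square$

\section{Conclusions}

Interdiction with bin packing constraints has a PTAS for any number of bins and any constant number of budgets. Under ETH, the exponent of such a scheme must be at least a power of $1/\eps$, even for one bin, and our scheme achieves a power of $1/\eps$. We have not determined the right power. In particular, we do not know whether knapsack interdiction can be approximated in time $N^{\tilde O(1/\eps)}$, which would essentially match Theorem~\ref{thm:hard}.

Two natural variants are not covered by our proof. If jobs have individual deadlines, items of equal profit are no longer ordered by a single parameter. If the leader may also delete bins, the blocks are no longer known in advance. It would be interesting to know whether either variant has a PTAS.

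\end{document}
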